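\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\tw}{\mathbf{tw}}
\newcommand{\epack}{\mbox{\sf e-pack}}
\newcommand{\ecover}{\mbox{\sf e-cover}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A tight relaxed edge-Erd\H{o}s--P\'osa theorem and an
$O(\log\OPT)$-approximation for packing planar minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $\epack_H(G)$ be the largest number of edge-disjoint subgraphs of $G$ that
contain $H$ as a minor. The edge analogue of the Robertson--Seymour duality for
planar minors is known to fail, even for ladders and trees. We show that it
holds up to a remainder of bounded treewidth: for every planar graph $H$ there
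is a constant $w$ such that every graph $G$ with $\epack_H(G)<k$ has a set of
$O(k\log k)$ edges whose deletion leaves treewidth at most $w$. This bound is
optimal whenever $H$ has a cycle, and no such statement holds for non-planar
$H$. The proof is algorithmic. It gives a deterministic polynomial-time
$O(\log\OPT)$-approximation for $\epack_H$ for every planar $H$, extending the
case $H=\theta_r$ due to Chatzidimitriou, Raymond, Sau, and Thilikos. It also
gives a polynomial compression for the decision problem.
\end{abstract}

\section{Introduction}

Our graphs are finite and loopless, and parallel edges are permitted. The letter
$H$ stands for a fixed graph with at least one edge, and an \emph{$H$-model} of
$G$ is a subgraph of $G$ that has $H$ as a minor. Hidden constants and the
degrees of polynomial running times may depend on $H$ and on other fixed
parameters. As usual, $\theta_r$ consists of two vertices and $r$ parallel
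edges.

\paragraph{Packings and coverings.}
By a theorem of Erd\H{o}s and P\'osa~\cite{EP}, a graph without $k$
vertex-disjoint cycles has $O(k\log k)$ vertices that meet all its cycles.
Robertson and Seymour~\cite{RS} showed that $H$-models satisfy such a duality,
with some bounding function, exactly when $H$ is planar. After a near-linear
bound of Chekuri and Chuzhoy~\cite{CC}, the optimal bound $O(k\log k)$ was
obtained by Cames van Batenburg, Huynh, Joret, and Raymond~\cite{CHJR}.

Much less is understood about edges. Write $\epack_H(G)$ for the largest number
of edge-disjoint $H$-models of $G$, and $\ecover_H(G)$ for the least number of
edges that meet all $H$-models. The graph $H$ has the \emph{edge
Erd\H{o}s--P\'osa property} if $\ecover_H\le f(\epack_H)$ for some function $f$,
called a \emph{gap}. Raymond, Sau, and Thilikos~\cite{RST} asked whether every
planar graph has this property. Chatzidimitriou, Raymond, Sau, and
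Thilikos~\cite{CRST} established it for $\theta_r$ with the optimal gap
$O(k\log k)$, and suggested that planarity might again be the dividing line.
The property also holds for all cycles~\cite{BHJlong} and for $K_4$~\cite{BH}.
In general, however, the answer is negative. Bruhn, Heinlein, and
Joos~\cite{BHJ} disproved it for long ladders and for subcubic trees of large
pathwidth. Shorter ladders~\cite{SU} and all subcubic graphs of large
treewidth~\cite{BS} fail as well. So it has been unclear what the absence of $k$
edge-disjoint $H$-models says about a graph.

\paragraph{Approximation algorithms.}
The authors of~\cite{CRST} gave $O(\log\OPT)$-approximations for packing and for
covering $\theta_r$-models, in both the vertex and the edge setting, and asked
about other graphs $H$. For planar $H$, three of these four problems are now
approximated at least as well. Vertex covering has a constant-factor
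approximation~\cite{FLMS,GLLMW}, and vertex packing has an
$O(\log\OPT)$-approximation~\cite{CHJR}. A constant factor for edge covering
follows from W{\l}odarczyk's algorithm for weighted treewidth
deletion~\cite{Wlo}, by subdividing the edges.

Edge packing is the remaining problem. The algorithms
of~\cite{CRST,CHJR} compare a packing with a covering, which is impossible when
the Erd\H{o}s--P\'osa property fails. We know of no earlier polylogarithmic
approximation for $\epack_H$ that applies to all planar $H$. For cycles, the
ratio $O(\sqrt{\log n})$ is achievable on $n$-vertex graphs~\cite{KNSVY}, while
$O(\log^{1/2-\varepsilon}n)$ is quasi-{\sf NP}-hard~\cite{FS}.

\paragraph{Our results.}
We prove that the edge duality holds for every planar graph, with the optimal
bound, if the deleted edges are only required to bring the treewidth down to a
constant.

\begin{theorem}\label{t:main}
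For every planar graph $H$ there are constants $w$ and $\alpha$ with the
following property. For every $k\ge1$, every graph $G$ has either $k$
edge-disjoint $H$-models, or a set $F$ of at most $\alpha k\log(k+1)$ edges such
that $\tw(G-F)\le w$. One of the two can be found in polynomial time.
\end{theorem}

The statement is sharp in three respects. By~\cite{BHJ}, the conclusion
$\tw(G-F)\le w$ cannot be replaced by ``$G-F$ has no $H$-model''. Planarity is
necessary, because large grids are far from bounded treewidth and have only
planar minors. Finally, the order $k\log k$ is optimal if $H$ has a cycle. As
in~\cite{RST}, take $n$-vertex cubic graphs of girth $\Omega(\log n)$ and
treewidth $\Omega(n)$. They have $O(n/\log n)$ edge-disjoint cycles, and
deleting an edge lowers the treewidth by at most one.

Applying Theorem~\ref{t:main} with $k=\epack_H(G)+1$ shows that every failure of
the edge Erd\H{o}s--P\'osa property occurs at one fixed treewidth, and that this
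treewidth also governs the gap.

\begin{corollary}\label{c:gap}
Let $H$ be planar and let $w$ be as in Theorem~\ref{t:main}. If $H$ has the edge
Erd\H{o}s--P\'osa property in graphs of treewidth at most $w$, with a
non-decreasing gap $f$, then it has this property in all graphs, with gap
$f(k)+O(k\log k)$.
\end{corollary}

Although graphs of bounded treewidth may violate the duality, maximum packings
in them can be computed exactly. This gives our main algorithmic result.

\begin{theorem}\label{t:apx}
For every planar graph $H$ there is a deterministic polynomial-time algorithm
that, given $G$, outputs $\Omega(\OPT/\log(\OPT+2))$ edge-disjoint $H$-models of
$G$, where $\OPT=\epack_H(G)$.
\end{theorem}

We also obtain a preprocessing result. Edge-disjoint cycle packing has a
polynomial kernel, whereas vertex-disjoint cycle packing has none unless
${\sf NP}\subseteq{\sf coNP}/{\rm poly}$~\cite{BTY}. The positive half of this
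contrast extends to all planar graphs, in the form of a compression.

\begin{theorem}\label{t:ker}
For every planar graph $H$, the question whether $\epack_H(G)\ge k$ can be
transformed in polynomial time into an equivalent instance, of size $k^{O(1)}$,
of a problem in {\sf NP}. In particular, this packing problem has a polynomial
kernel whenever it is {\sf NP}-hard.
\end{theorem}

\paragraph{Our techniques.}
We pack subgraphs of large treewidth, each of which is an $H$-model. The vertex
theorem of~\cite{CHJR} and a protrusion decomposition in the style
of~\cite{Meta,Kim} split $G$ into $O(k\log k)$ pieces of bounded treewidth with
bounded boundaries. A piece may carry many edge-disjoint paths, so we replace it
by edges with capacities between its boundary vertices. Two difficulties remain.

The first is that paths for different pairs of boundary vertices compete for the
same edges. We show that, under bounded treewidth, a constant fraction of each
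of these connections can be routed simultaneously (Lemma~\ref{l:route}). One
step of the proof, Lemma~\ref{l:gather}, adapts the method of safe nodes
from~\cite{CNS,EMPR}. Those papers maximize the total number of routed pairs,
whereas we have to serve every connection.

The second is to pack and cover in the resulting network while losing only one
logarithm. Bansal, Reichman, and Umboh~\cite{BRU} round fractional edge
deletions by building a tree-decomposition from the top down, with a loss of
$O(\log n\log\log n)$. We follow their scheme, but interleave region
growing~\cite{GVY} with the layering of Klein, Plotkin, and Rao~\cite{KPR}. The
logarithmic charges then telescope, in the spirit of~\cite{FRT}, and the loss
drops to $O(\log n)$. (Region growing has recently been sharpened for other
recursive problems too; see~\cite{Anand}.) A pessimistic estimator~\cite{Rag}
then yields an integral packing, at an additive cost that is linear in the
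number of edges of the network.

\paragraph{Organization of the paper.}
Section~\ref{s:prel} fixes notation and collects the results that we quote.
Section~\ref{s:net} treats networks, and Section~\ref{s:route} contains the
routing lemma. The two are combined in Section~\ref{s:red} to prove
Theorem~\ref{t:main}. Theorems~\ref{t:apx} and~\ref{t:ker} are derived in
Section~\ref{s:apx}, and Section~\ref{s:concl} lists some open problems.

\section{Preliminaries}\label{s:prel}

\subsection{Basic definitions}

Logarithms are binary. For $U\subseteq V(G)$, let $N(U)$ be the set of vertices
outside $U$ with a neighbor in $U$, and let $\partial(U)$ be the set of edges
with exactly one end in $U$. We call $U$ \emph{connected} if $G[U]$ is. An
\emph{$A$--$B$ path} has one end in $A$ and the other in $B$. A path may consist
of one vertex, and a family of edge-disjoint paths may repeat such a path.
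Functions on vertices or edges are extended to sets and subgraphs by summation.

\paragraph{Treewidth.}
A \emph{$t$-obstruction} of $G$ is a subgraph of treewidth at least $t$. For
$t\ge3$, subdividing edges does not affect whether a graph has treewidth at
least $t$. A simple $n$-vertex graph of treewidth $w$ has at most $wn$ edges.
Tree-decompositions of any fixed width can be found in polynomial time when they
exist~\cite{Bod}. We rely on the following two theorems.

\begin{proposition}[\cite{RS}]\label{p:grid}
For every planar graph $H$ there is an integer $t$ such that every graph of
treewidth at least $t$ has $H$ as a minor.
\end{proposition}

\begin{proposition}[{\cite[Theorem~1.1 and Section~2]{CHJR}}]\label{p:vertex}
For every simple planar graph $H$ there is a polynomial-time algorithm that,
given $G$, outputs for some $k'\ge0$ a family of $k'$ vertex-disjoint $H$-models
and a set $X$ of $O(k'\log(k'+1))$ vertices such that $G-X$ has no $H$-model.
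\end{proposition}

Two vertex sets \emph{touch} if they intersect or are joined by an edge. A
\emph{bramble} is a family of pairwise touching connected sets. If no set of
fewer than $h$ vertices meets all members of some bramble, then the treewidth is
at least $h-1$~\cite{ST}. For the bramble of all sets $A_j\cup B_i$, this gives
the next observation.

\begin{observation}\label{o:cross}
Let $(A_j)_j$ and $(B_i)_i$ be families of connected sets in a graph $M$ such
that every $A_j$ touches every $B_i$. If every set of fewer than $h$ vertices
misses some $A_j$ and some $B_i$, then $\tw(M)\ge h-1$.
\end{observation}

Given a non-empty set of marked nodes in a rooted tree, we \emph{close} it by
marking the lowest common ancestor of every two marked nodes. This at most
doubles the number of marked nodes. Afterwards, every component of the unmarked
part is adjacent to at most two marked nodes (see~\cite{FLMS}).

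\subsection{Networks}

A \emph{network} is a graph whose edges have non-negative integer
\emph{capacities} $c(e)$ and non-negative rational \emph{lengths} $\ell(e)$. Its
\emph{volume} is $\sum_e c(e)\ell(e)$. A subgraph $M$ is \emph{short} if
$\ell(M)\le1$. Distances are measured with $\ell$, and the \emph{$\sigma$-ball}
$B(x,\sigma)$ is the set of vertices at distance at most $\sigma$ from $x$. If a
radius is drawn uniformly from $[\sigma_1,\sigma_2]$, then an edge $e$ lies in
the boundary of the corresponding ball with probability at most
$\ell(e)/(\sigma_2-\sigma_1)$. Hence:

\begin{observation}\label{o:cut}
For every vertex $x$ and all $0\le\sigma_1<\sigma_2$, some
$\sigma\in[\sigma_1,\sigma_2]$ satisfies
\[
c\bigl(\partial B(x,\sigma)\bigr)\le\frac1{\sigma_2-\sigma_1}
\sum_{e\text{ with an end in }B(x,\sigma_2)}c(e)\ell(e).
\]
\end{observation}

The proofs in Sections~\ref{s:net}--\ref{s:red} use only shortest paths, flows,
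tree-decompositions, and searches among polynomially many candidates. In these
sections, ``one can find'' means in deterministic polynomial time, with
capacities and the integer $k$ written in unary.

\section{Packing and covering in networks}\label{s:net}

This section establishes a capacitated form of the main theorem, with an
additive error equal to the number of edges up to a constant factor.

\begin{lemma}\label{l:pack}
For every $t\ge1$ there is an integer $w_t$ with the following property. Given
$k\ge1$ and a graph $Q$ with $m$ edges and non-negative integer capacities $c$,
one can find either
\begin{itemize}
\item a list of $k$ $t$-obstructions, possibly with repetitions, in which every
edge $e$ is used at most $c(e)$ times, or
\item a set $F\subseteq E(Q)$ with $\tw(Q-F)\le w_t$ and
$c(F)=O(m+k\log(m+2))$.
\end{itemize}
\end{lemma}

It will follow from a statement about lengths, which defines $w_t$.

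\begin{lemma}\label{l:metric}
For every $t\ge1$ there is an integer $w_t\ge1$ such that, in a network $G$ with
$m$ edges and volume at most $\Lambda$, where $\Lambda>0$, one can find either a
short $t$-obstruction or a set $F\subseteq E(G)$ with $\tw(G-F)\le w_t$ and
$c(F)=O(\Lambda\log(m+2))$.
\end{lemma}

For the rest of the section, fix $t$ and put
\[
h=t+1,\qquad p=2h^2,\qquad \rho=\frac1{6h^3},\qquad \tau=\frac{\rho}{6h},\qquad
\delta=\frac1{2h^3(2h)^h}.
\]

\subsection{Destroying heavy balls}

\begin{lemma}\label{l:menger}
Let $A$ and $B$ be disjoint vertex sets in a network $G$ of volume at most
$\Lambda$, where $\Lambda>0$. One can find either $h$ vertex-disjoint $A$--$B$
paths of total length at most $\rho$, or sets $S\subseteq V(G)$ and
$F\subseteq E(G)$ with $|S|<h$ and $c(F)\le h\Lambda/\rho$ such that $G-S-F$ has
no $A$--$B$ path.
\end{lemma}

\begin{proof}
Consider flows from $A$ to $B$ in which every vertex carries at most one unit
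and every edge $e$ carries at most $c(e)\rho/\Lambda$ units. If none has value
$h$, then a minimum cut consists of sets $S$ and $F$ with
$|S|+c(F)\rho/\Lambda<h$. Otherwise, such a flow of value $h$ has cost at most
$\rho$ with respect to $\ell$. Now drop the bounds on the edges. An integral
minimum-cost flow of value $h$ gives the paths.
\end{proof}

\begin{lemma}\label{l:heavy}
Let $G$ be a network of volume at most $\Lambda$, where $\Lambda>0$, and let
$\omega$ assign non-negative rational weights to its vertices. One can find
either a short $t$-obstruction, or sets $S\subseteq V(G)$ and $F\subseteq E(G)$
with $|S|\le p$ and $c(F)\le h\Lambda/\rho$ such that every $\rho$-ball of
$G-S-F$ has weight at most $(1-\delta)\,\omega(V(G))$.
\end{lemma}

\begin{proof}
We may assume that $\omega(V(G))=1$. Start with $S=\emptyset$ and perform up to
$h$ rounds of the following kind.

If no $\rho$-ball of $G-S$ has weight more than $1-\delta$, we are done with
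$F=\emptyset$. Otherwise take a shortest-path tree of such a ball, rooted at its
center. As long as the remaining tree has weight at least $\delta$, choose a
deepest vertex whose remaining subtree has weight at least $\delta$, and remove
that subtree. Call the removed subtrees \emph{groups}. The groups are disjoint
and have total weight more than $1-2\delta$. In a group, the path from any
vertex to the root has length at most $\rho$. The components obtained from a
group by deleting its root, called \emph{branches}, have weight less than
$\delta$.

Suppose that there are at least $2h$ groups $Z_1,\dots,Z_{2h}$. Apply
Lemma~\ref{l:menger} in $G-S$ to every two of them. If some pair is separated by
sets $S'$ and $F$, then every component of $G-(S\cup S')-F$ is disjoint from a
group, and so has weight at most $1-\delta$. We then return $S\cup S'$ and $F$.
Otherwise, let $Z_i'$ be the subtree of $Z_i$ that joins its root to the ends in
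$Z_i$ of the paths obtained for pairs involving $Z_i$. Let $M$ be the union of
all these paths and subtrees. Then $\ell(M)\le\binom{2h}{2}(1+2h)\rho\le1$. A set
$T$ of fewer than $h$ vertices misses more than $h$ of the trees $Z'_i$, and all
the trees it misses lie in one component of $M-T$. As $T$ varies, these
components form a bramble, since any two contain a common tree. No such $T$
meets all of them, so $M$ is a short $t$-obstruction.

If there are fewer than $2h$ groups, add their roots to $S$ and go to the next
round. Note that every vertex set we return has size at most $2h^2$.

Assume that all $h$ rounds are completed. If $\omega(S)\ge\delta$, we are done
with $F=\emptyset$. Otherwise, the vertices outside $S$ that belong to a group
in every round have weight more than $1-(2h+1)\delta\ge1/2$. Classify them by
their sequence of groups. Some class has weight at least
$1/(2(2h)^h)=h^3\delta$. Let $z_i$ be the root of the group of this class in
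round $i$; the vertices $z_1,\dots,z_h$ are distinct. Choose
$v_1,\dots,v_{h^2}$ in the class so that, in every round, they lie in different
branches. This can be done greedily, because each choice excludes $h$ branches,
of total weight less than $h\delta$.

Let $P_{ij}$ be the path from $v_j$ to $z_i$ in the group of round $i$. The
union $M$ of these paths has length at most $h^3\rho\le1$. Put
$A_j=\bigcup_i V(P_{ij}-z_i)$ and $B_i=\{z_i\}$. For each $i$, the paths
$P_{ij}-z_i$ are disjoint, so a vertex belongs to at most $h$ of the $h^2$ sets
$A_j$. By Observation~\ref{o:cross}, $M$ is a short $t$-obstruction.
\end{proof}

\subsection{Partitioning into light parts}

Given positive vertex weights $\mu$, let $\beta(G)$ be the largest weight of a
$\rho$-ball of $G$. This quantity cannot increase when we pass to a subgraph.
The next lemma bounds the weights of the parts by $\beta$ of the whole graph,
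and the cost in terms of $\beta$ of the parts. This is what will make the
charges telescope.

\begin{lemma}\label{l:kpr}
Let $G$ be a network whose edges have length at most $\tau$, and let $\mu$ be
positive rational vertex weights with $\mu(v)\ge\sum_{e\ni v}c(e)\ell(e)$ for
every $v$. One can find either a short $t$-obstruction, or a partition
$\mathcal P$ of $V(G)$ into connected sets of weight at most $\beta(G)$ such
that the edges between different parts have total capacity
\[
O\left(\sum_{P\in\mathcal P}\mu(P)
\Bigl(1+\log\frac{\mu(V(G))}{\beta(G[P])}\Bigr)\right).
\]
\end{lemma}

\begin{proof}
We refine the one-part partition in $h$ rounds. In each round, every part is
carved into balls, and then every ball is sliced.

\emph{Carving.} Let $R$ be the set of vertices of the part that have not yet
been carved. Choose $x\in R$ whose $\rho$-ball in $G[R]$ has the largest weight
$\beta_0=\beta(G[R])$, and put $g=1+\lceil\log(\mu(V(G))/\beta_0)\rceil$. Split
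$[\rho,2\rho]$ into $g$ intervals of equal length. Since
$2^g\beta_0>\mu(V(G))$, there is an interval across which the weight of the ball
around $x$ at most doubles. By Observation~\ref{o:cut}, there is a ball $C$
around $x$ in $G[R]$, of radius at most $2\rho$, whose boundary in $G[R]$ has
capacity at most $2g\mu(C)/\rho$. Remove $C$ from $R$ and repeat.

\emph{Slicing.} For an offset $a\in[0,\tau)$ and an integer $i$, the vertices of
$C$ whose distance from $x$ in $G[C]$ lies in $[a+i\tau,a+(i+1)\tau)$ form a
\emph{layer}. A random offset separates the ends of an edge $e$ with probability
at most $\ell(e)/\tau$. So we can choose $a$ such that the edges between layers
have capacity at most $\mu(C)/\tau$. The components of the layers are the new
parts.

Let $\mathcal P$ be the final partition. Carving and slicing $C$ costs
$O(g\mu(C))$, and every $P\in\mathcal P$ inside $C$ satisfies
$\beta(G[P])\le\beta_0$. Share this cost among these parts in proportion to
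their weights. Summing over the $h$ rounds gives the claimed bound on the
capacity.

If every part lies in a $\rho$-ball of $G$, we are done. Otherwise some
$P\in\mathcal P$ has vertices $y,y'$ at distance more than $\rho=6h\tau$ in $G$.
Along a path from $y$ to $y'$ in $G[P]$, the distance from $y$ in $G$ changes by
at most $\tau$ per edge. Hence there are $v_1,\dots,v_h\in P$ such that $v_j$ is
at distance between $6(j-1)\tau$ and $(6j-5)\tau$ from $y$. These vertices are
at pairwise distance at least $5\tau$ in $G$.

Let $C_i$ be the ball of round $i$ that contains $P$, and let $x_i$ be its
center. Let $L_i$ be its layer containing $P$, with interval $[a_i,a_i+\tau)$.
Note that $C_{i+1}\subseteq L_i$. Also $a_i>0$, as otherwise $y$ and $y'$ would
both be within distance $\tau$ of $x_i$. Take a shortest path from $v_j$ to
$x_i$ in $G[C_i]$, and split it at its first vertex whose distance from $x_i$ is
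less than $a_i$. The initial piece has length less than $2\tau$, and the final
piece lies in $C_i\setminus L_i$.

Let $A_j$ consist of the vertices of the initial pieces that start at $v_j$, and
let $B_i$ consist of the vertices of the final pieces from round $i$. The sets
$A_j$ are disjoint because the $v_j$ are far apart. The sets $B_i$ are disjoint
because $B_i\subseteq C_i\setminus L_i$. Every $A_j$ meets every $B_i$. The
union of the $h^2$ paths has length at most $2h^2\rho\le1$, so it is a short
$t$-obstruction by Observation~\ref{o:cross}.
\end{proof}

\subsection{From lengths to cuts and packings}

\begin{proof}[Proof of Lemma~\ref{l:metric}]
We may assume that $G$ has no isolated vertices, so that it has $n$ vertices
with $2\le n\le2m$. Put
\[
\mu(v)=\Lambda/n+\sum_{e\ni v}c(e)\ell(e),\qquad s=2p/\delta .
\]
Then $\mu(V(G))\le3\Lambda$. First delete the edges longer than $\tau$; their
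capacity is at most $\Lambda/\tau$. From now on, $G$ denotes the current graph
and $\mu$ stays fixed. We stop if any step below produces a short
$t$-obstruction.

We describe how to process a set $K\subseteq V(G)$ whose neighborhood $W=N(K)$
has size at most $s$. The first set processed is $V(G)$.

\begin{enumerate}
\item Let $G_K$ have vertex set $K\cup W$ and all edges with an end in $K$. Its
volume is at most $\mu(K)$. Apply Lemma~\ref{l:heavy} to $G_K$, with $\omega$
the indicator function of $W$, to get $S_1$ and $F_1$. For each
$x\in W\setminus S_1$, use Observation~\ref{o:cut} in $G_K-S_1-F_1$ to find a
ball around $x$, of radius at most $\rho$, whose boundary has capacity at most
$\mu(K)/\rho$. Delete $F_1$ and all these boundaries. Now every component of
$G_K-S_1$ contains at most $(1-\delta)|W|$ vertices of $W$.
\item Apply Lemma~\ref{l:heavy} to $G[K\setminus S_1]$, with $\omega=\mu$, to
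get $S_2$ and $F_2$. Delete $F_2$, and put $K'=K\setminus(S_1\cup S_2)$. Now
every $\rho$-ball of $G[K']$ has weight at most $(1-\delta)\mu(K)$.
\item If $K'\ne\emptyset$, apply Lemma~\ref{l:kpr} to $G[K']$, delete the edges
between different parts, and process each part.
\end{enumerate}

A part $P$ from Step~3 is connected, and $N(P)\subseteq W\cup S_1\cup S_2$. By
Step~1, $|N(P)|\le(1-\delta)s+2p=s$, so $P$ can indeed be processed. Moreover
$\mu(P)\le(1-\delta)\mu(K)$. As all vertices have weight at least $\Lambda/n$,
the recursion has depth $O(\log n)$. The sets processed at one depth are
disjoint, so there are polynomially many calls.

Give each call the bag $W\cup S_1\cup S_2$, and make the calls for its parts its
children. By induction, the bags of a call and of its descendants form a
tree-decomposition of what finally remains of $G_K$. Thus the final graph has
treewidth at most $w_t:=s+2p$.

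It remains to bound the deleted capacity. Steps~1 and~2 cost $O(\mu(K))$, and
the cost of Step~3 is given by Lemma~\ref{l:kpr}. Share each term of these costs
among the vertices of the corresponding set, in proportion to $\mu$. Fix a
vertex $v$, let $K_0\supset\dots\supset K_j$ be the processed sets that contain
it, and put $K_{j+1}=\{v\}$. For $1\le i\le j$, let $\beta_i$ be the value of
$\beta(G[K_i])$ when $K_i$ is created. Then $\beta_i\ge\mu(K_{i+1})$. For $i<j$
this follows from Lemma~\ref{l:kpr} and the monotonicity of $\beta$, and for
$i=j$ it is trivial. So $v$ pays $O(\mu(v))$ times
\[
j+1+\sum_{i=0}^{j-1}\log\frac{\mu(K_i)}{\beta_{i+1}}
\;\le\; j+1+\sum_{i=0}^{j-1}\log\frac{\mu(K_i)}{\mu(K_{i+2})}
\;\le\; j+1+2\log(3n).
\]
Since $j=O(\log n)$, the total cost is $O(\Lambda\log n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:pack}]
If all capacities are zero, take $F=E(Q)$. Otherwise we choose obstructions one
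at a time. After $i$ of them have been chosen, let $u(e)$ be the number that use
$e$. Call $e$ \emph{saturated} if $u(e)=c(e)$, and define
\[
\varphi_i(e)=c(e)\,2^{u(e)}\Bigl(\frac34\Bigr)^{c(e)}
\Bigl(1+\frac{c(e)}{3k}\Bigr)^{-i}.
\]
We maintain $u\le c$ and $\sum_e\varphi_i(e)\le2m$. This holds for $i=0$,
because $x(3/4)^x\le2$ for all $x\ge0$. For $i\le k$ we have
$(1+c(e)/(3k))^{-i}\ge\exp(-c(e)/3)$, and $\exp(1/3)<3/2$. So a saturated edge
satisfies $\varphi_i(e)\ge c(e)$, and the saturated edges have total capacity at
most $2m$.

Suppose that $i<k$. Put
\[
y(e)=\frac{\varphi_i(e)}{1+c(e)/(3k)},\qquad
D=\sum_e\bigl(\varphi_i(e)-y(e)\bigr)=\frac1{3k}\sum_e c(e)y(e)>0 .
\]
Give each unsaturated edge the length $y(e)/D$. These edges form a network of
volume at most $3k$, to which we apply Lemma~\ref{l:metric}. If it returns an
edge set, we add the saturated edges to that set and obtain the second outcome.
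If it returns a short $t$-obstruction $M$, we add $M$ to the list. Then
\[
\sum_e\varphi_{i+1}(e)=\sum_e y(e)+\sum_{e\in E(M)}y(e)
\le\sum_e y(e)+D=\sum_e\varphi_i(e),
\]
so both invariants persist. After $k$ such steps we have the first outcome.
\end{proof}

\section{Routing through protrusions}\label{s:route}

We now prove the lemma that lets us replace a piece of bounded treewidth by
independent capacities. It fails without a bound on the treewidth, as shown by
the left-to-right and top-to-bottom paths of a wall.

\begin{lemma}\label{l:route}
For all $q,b\ge1$ there is a rational $\varepsilon\in(0,1]$ with the following
property. Let $G$ have treewidth at most $q$. For $1\le i\le b$, let $A_i$ and
$B_i$ be disjoint vertex sets, and let $\lambda_i$ be the largest number of
edge-disjoint $A_i$--$B_i$ paths. Then one can find a single family of
edge-disjoint paths that consists, for every $i$, of
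$\lfloor\varepsilon\lambda_i\rfloor$ paths from $A_i$ to $B_i$.
\end{lemma}

We route the largest connection through a few central vertices, and then move
the other paths out of its way. Both steps are phrased with \emph{tokens} placed
on vertices; several tokens may share a vertex. We write $\pi(U)$ for the number
of tokens in a set $U$.

\begin{lemma}\label{l:gather}
For every $q\ge1$ there is an integer $\kappa\ge1$ with the following property.
Given a graph $G$ of treewidth at most $q$ with $n$ tokens, one can find a set
$F$ of at most $n/8$ edges, a vertex $z_K$ in each component $K$ of $G-F$, and,
for all but at most $n/8$ tokens, a walk in $G-F$ from the token to the vertex
$z_K$ of its component. Altogether, these walks traverse each edge at most
$\kappa$ times.
\end{lemma}

\begin{proof}
Fix an elimination ordering of $G$ of width at most $q$. For a vertex $v$, let
$D(v)$ be the component containing $v$ in the subgraph induced by $v$ and the
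earlier vertices. The set $N(D(v))$ consists of later vertices, and its size
$d(v)$ is at most $q$. If $u$ is earlier than $v$, then either
$D(u)\subseteq D(v)$, or these sets do not touch. We shall delete edges, and
these notions always refer to the current graph. Deleting edges can only shrink
$D(v)$ and $N(D(v))$.

Define $a_q,\dots,a_1$ by $a_j=8q\,(1+\sum_{i>j}a_i)$, and put
$\kappa=\sum_j a_j$. We perform phases $j=q,\dots,1$, each of which first
deletes edges and then moves tokens. At the start of phase $j$, the following
holds:
\begin{equation}\label{e:inv}
\text{no token lies in a set $D(v)$ with $d(v)>j$.}
\end{equation}
This is trivial for $j=q$, and it is preserved by edge deletions.

\emph{Deleting edges.} Call $v$ \emph{blocked} if $d(v)=j$ and some
$S\subseteq D(v)$ satisfies $\pi(S)>a_j|\partial(S)|$. While blocked vertices
exist, take the earliest one, $v$. Choose $S\subseteq D(v)$ that maximizes
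$\pi(S)-a_j|\partial(S)|$ and, subject to this, is inclusion-wise maximal; this
is a minimum cut computation. Delete $\partial(S)$.

We claim that no vertex $u\in S$ is blocked after this deletion. Suppose
otherwise. Then the new set $D(u)$ contains a token and has $j$ neighbors, all
in $S$. By~\eqref{e:inv}, the old set $D(u)$ had exactly the same neighbors. In
the rest of this paragraph we refer to the old graph. As $N(D(v))$ is non-empty
and disjoint from $S$, we have $u\ne v$. So $u$ is earlier than $v$, and
$D(u)\subseteq D(v)$. Since $N(D(u))\subseteq S$, adding $D(u)$ to $S$ creates
no new boundary edge. By the choice of $S$, it follows that $D(u)\subseteq S$.
Thus no edge with an end in $D(u)$ was deleted, and $u$ was already blocked.
This contradicts the choice of $v$.

After the deletion, $S$ is a union of components without blocked vertices, so it
is not touched again in this phase. The sets $S$ of the phase are therefore
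disjoint, and at most $n/a_j$ edges are deleted in it.

\emph{Moving tokens.} Now no vertex is blocked. Consider the inclusion-wise
maximal sets among the $D(v)$ with $d(v)=j$; no two of them touch. By the
max-flow min-cut theorem, the tokens in such a set can be moved to $N(D(v))$
along paths that use only edges with an end in $D(v)$, each at most $a_j$ times.
We do so. Suppose that a token moves from $D(v)$ to a vertex $y$, and that
$y\in D(u)$ with $d(u)\ge j$. Then $D(v)$ is a proper subset of $D(u)$. This
contradicts~\eqref{e:inv} if $d(u)>j$, and the maximality of $D(v)$ if $d(u)=j$.
So~\eqref{e:inv} now holds with $j-1$ in place of $j$.

Let $F$ be the set of all deleted edges; then $|F|\le\sum_j n/a_j\le n/8$. At
the end, every token is on a vertex $y$ with $d(y)=0$. Such a vertex is the last
vertex of its component $K$ of $G-F$, and we take this last vertex as $z_K$. An
edge deleted in phase $j$ lies on the walks of at most $\sum_{i>j}a_i$ tokens.
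Hence at most $\sum_j(n/a_j)\sum_{i>j}a_i\le n/8$ walks meet $F$. The other
walks are as required.
\end{proof}

\begin{lemma}\label{l:reroute}
Let $z$ be a vertex of a graph $G$. Let $\mathcal Z$ be a family of
edge-disjoint paths ending at $z$, and let $\mathcal S$ be another family of
edge-disjoint paths. One can discard at most $4|\mathcal S|$ members of
$\mathcal Z$ and replace every remaining member of the two families by a path
with the same ends, so that all resulting paths are edge-disjoint.
\end{lemma}

\begin{proof}
Put two tokens for each path of $\mathcal S$, one on each end. Choose
$U\subseteq V(G)\setminus\{z\}$ that maximizes $\pi(U)-|\partial(U)|$.
Comparison with the empty set gives $|\partial(U)|\le\pi(U)\le2|\mathcal S|$.

Let $T$ consist of the tokens outside $U$, together with a new token on the
outer end of each edge of $\partial(U)$. Then $|T|\le2|\mathcal S|$. Let $U'$ be
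a vertex set disjoint from $U\cup\{z\}$, and let $x$ be the number of edges
between $U$ and $U'$. Comparing $U$ with $U\cup U'$ gives
$\pi(U')+x\le|\partial(U')|-x$. The left side counts the tokens of $T$ in $U'$,
and the right side counts the edges that leave $U'$ in $G-U$. By Menger's
theorem, the tokens of $T$ can be joined to $z$ by edge-disjoint paths in $G-U$.

Discard the members of $\mathcal Z$ that meet $U$. Each uses an edge of
$\partial(U)$, so there are at most $2|\mathcal S|$ of them. Put a further token
on the first vertex of each remaining member, and call this set of tokens $T'$.
The sets of tokens that can be joined to $z$ by edge-disjoint paths in $G-U$ are
the independent sets of a matroid (a gammoid). Both $T$ and $T'$ are
independent. By augmentation, some independent set contains $T$ and all but at
most $|T|$ tokens of $T'$. Fix paths for this set, and discard the members of
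$\mathcal Z$ whose tokens are not in it.

Keep each path of $\mathcal S$ that lies inside $U$. For any other path, join
both of its ends to $z$ as follows. An end outside $U$ uses the path of its
token. An end inside $U$ follows the old path up to its first edge in
$\partial(U)$, and then uses the path of the token of that edge. All these walks
are edge-disjoint, and the two walks for a member of $\mathcal S$ together
contain a path between its ends.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:route}]
We use induction on $b$. For $b=1$, take $\varepsilon=1$. Now let $b>1$, and
assume that $n=\lambda_b$ is the largest of the $\lambda_i$. By induction, for
some $\varepsilon'\le1$ there is an edge-disjoint family
$\mathcal P=\mathcal P_1\cup\dots\cup\mathcal P_{b-1}$, where $\mathcal P_i$
consists of $\lfloor\varepsilon'\lambda_i\rfloor$ paths from $A_i$ to $B_i$.

Take $n$ edge-disjoint $A_b$--$B_b$ paths, put tokens on both ends of each, and
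apply Lemma~\ref{l:gather}. We get $|F|\le n/4$, and at most $n/4$ tokens have
no walk. So at least $n/2$ of the paths avoid $F$ and have walks for both
tokens. Call these paths \emph{good}.

Let $K$ be a component of $G-F$ that contains $n_K\ge1$ good paths. We find an
integer $p_K\ge n_K/(2\kappa)$ and a family $\mathcal Z_K$ of edge-disjoint
paths in $K$, of which $p_K$ go from $A_b$ to $z_K$ and $p_K$ go from $B_b$ to
$z_K$. If $n_K\ge\kappa$, send $1/\kappa$ units of flow along the walk of each
token of a good path in $K$. This sends $n_K/\kappa$ units from each of $A_b$
and $B_b$ to $z_K$, with at most one unit on any edge. By the integrality of
single-sink flows, we can take $p_K=\lfloor n_K/\kappa\rfloor$. If $n_K<\kappa$,
take one good path, redefine $z_K$ as one of its ends, and put $p_K=1$. In
total, $\sum_K p_K\ge n/(4\kappa)$.

Deleting $F$ breaks the paths of $\mathcal P$ into at most
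$|\mathcal P|+|F|\le bn$ subpaths, which we call \emph{segments}. Put
$\eta=1/(32\kappa b)$ and $\varepsilon=\eta\varepsilon'$. From each
$\mathcal P_i$, keep the
$\lfloor\eta|\mathcal P_i|\rfloor=\lfloor\varepsilon\lambda_i\rfloor$ paths with
the fewest segments. The kept paths have at most $\eta bn=n/(32\kappa)$ segments
altogether.

In each component $K$ with $n_K\ge1$, apply Lemma~\ref{l:reroute} to
$\mathcal Z_K$ and the kept segments in $K$. At most $n/(8\kappa)$ paths are
discarded overall. Pairing the survivors at the vertices $z_K$ gives at least
$n/(4\kappa)-n/(8\kappa)\ge\varepsilon n$ walks from $A_b$ to $B_b$. Each kept
path of $\mathcal P$ is reassembled, as a walk, from its segments or their
replacements and from its edges in $F$. All these walks are edge-disjoint, and
each contains a path with the same ends.
\end{proof}

\section{The reduction}\label{s:red}

By Proposition~\ref{p:grid}, Theorem~\ref{t:main} is a consequence of the
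following statement.

\begin{theorem}\label{t:tw}
For every $t\ge3$ there is an integer $w$ such that, given a graph $G$ and
$k\ge1$, one can find either $k$ edge-disjoint $t$-obstructions, or a set $F$ of
$O(k\log(k+1))$ edges with $\tw(G-F)\le w$.
\end{theorem}

Fix $t\ge3$ and put $d=4w_t$. The next lemma bounds the number of pieces in our
decomposition.

\begin{lemma}\label{l:sparse}
Let $Y\subseteq V(G)$, and let $\mathcal C$ be a family of disjoint connected
sets of $G-Y$. Suppose that the members of $\mathcal C$ with at most $d+1$
neighbors in $Y$ have pairwise distinct neighborhoods in $Y$. Then
$|\mathcal C|=O(|Y|+k\log(|Y|+2))$, or one can find $k$ edge-disjoint
$t$-obstructions in $G$.
\end{lemma}

\begin{proof}
Build a simple graph $\Gamma$ on $Y$, starting without edges. Go through the
members of $\mathcal C$. Whenever a member has two neighbors in $Y$ that are not
yet adjacent in $\Gamma$, join them and assign the new edge to this member. The
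neighborhood in $Y$ of every unassigned member is a clique of $\Gamma$. If
$\Gamma$ is $d$-degenerate, then it has at most $d|Y|$ edges and at most
$2^d|Y|+1$ cliques, all of size at most $d+1$. In this case
$|\mathcal C|\le(d+2^d)|Y|+1$.

Otherwise $\Gamma$ has a subgraph $\Gamma'$ of minimum degree more than $d$, and
hence with $m>2w_t|V(\Gamma')|$ edges. Give these edges capacity $1$ and length
$1/L$. We can choose $L=O(\log(|Y|+2))$ so that an edge set returned by
Lemma~\ref{l:metric} would have size at most $m/2$. Deleting such a set leaves
too many edges for treewidth $w_t$. So the lemma returns a $t$-obstruction of
$\Gamma'$ with at most $L$ edges. Replacing each of its edges by a path through
the assigned member gives a $t$-obstruction of $G$.

Remove the members just used from $\mathcal C$ and start again. Obstructions
from different iterations are edge-disjoint, since each of their edges has an
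end in a member used in that iteration. Either $k$ iterations succeed, or the
degenerate case occurs after $O(k\log(|Y|+2))$ members have been removed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tw}]
We stop as soon as $k$ edge-disjoint $t$-obstructions are found. Apply
Proposition~\ref{p:vertex} to the $(t\times t)$-grid, which has treewidth $t$.
If $k'\ge k$, we are done. Otherwise we obtain a set $X$ of $O(k\log(k+1))$
vertices. By Proposition~\ref{p:grid}, $\tw(G-X)\le q$ for some $q\ge1$ that
depends only on $t$.

\medskip\noindent\emph{A protrusion decomposition.}
Call a connected set of $G-X$ \emph{large} if it has more than $d+1$ neighbors
in $X$. Take a rooted tree-decomposition of $G-X$ of width at most $q$. For a
node $x$, let $V_x$ be the union of the bags of $x$ and its descendants. Mark
the root. While the vertices not yet discarded contain a large set, choose a
deepest node $x$ such that the undiscarded vertices of $V_x$ contain a large
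set. Record that set, mark $x$, and discard $V_x$.

The recorded sets are disjoint, so by Lemma~\ref{l:sparse} there are
$O(k\log(k+1))$ of them. Every large set meets a marked bag. To see this,
consider the first node $x$ at which one of its vertices is discarded. If the
set avoided the bag of $x$, then it would lie in $V_{x'}$ for a child $x'$ of
$x$, contrary to the choice of $x$.

Close the set of marked nodes, and let $Y$ be the union of $X$ and the marked
bags. Then $|Y|=O(k\log(k+1))$, and every component of $G-Y$ has at most
\[
r=d+1+2(q+1)
\]
neighbors. Subdivide once every edge with both ends in $Y$. As $t\ge3$, either
outcome for the subdivided graph gives the same outcome for the original one, so
we keep calling it $G$. Now $Y$ is independent, and the bounds $q$ and $r$ still
hold for the components of $G-Y$.

A \emph{region} is the union of all components of $G-Y$ with one given
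neighborhood. Applying Lemma~\ref{l:sparse} to one component from each region,
we may assume that there are $O(k\log(k+1))$ regions.

\medskip\noindent\emph{The capacities.}
Define a graph $Q$ on $Y$. For every region $R$ and every two distinct vertices
$y,y'\in N(R)$, the graph $Q$ has an edge $e$ between $y$ and $y'$. It has
$m=O(k\log(k+1))$ edges in total. An \emph{$e$-path} is a path of $G$ from $y$
to $y'$ whose inner vertices lie in $R$. Let $\lambda(e)$ be the largest number
of edge-disjoint $e$-paths.

For a region $R$, take $G[R]$ and replace each edge from $R$ to a vertex $y\in Y$
by an edge to a new leaf labeled $y$. The resulting graph has treewidth at most
$q$. Its paths between leaves labeled $y$ and $y'$ correspond to the $e$-paths.
So Lemma~\ref{l:route} applies, with at most $\binom r2$ pairs of sets of
leaves. Different regions use different edges. Hence, for some $\varepsilon>0$
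that depends only on $t$, we obtain one family $\mathcal P$ of edge-disjoint
paths of $G$ that contains
\[
c(e):=\lfloor\varepsilon\lambda(e)\rfloor
\]
$e$-paths for every $e\in E(Q)$. Apply Lemma~\ref{l:pack} to $Q$, $c$, and $k$,
with $rt$ in place of $t$.

\medskip\noindent\emph{Lifting a packing.}
Suppose that we get $k$ $(rt)$-obstructions of $Q$ that respect the capacities.
Replace every use of an edge $e$ by its own $e$-path from $\mathcal P$. This
gives $k$ edge-disjoint subgraphs of $G$. Let $M'$ be the one obtained from an
obstruction $M$. We claim that $\tw(M')\ge t$.

For $y\in V(M)$, let $U_y$ consist of $y$ and the inner vertices of the paths
chosen for the edges of $M$ at $y$. Each $U_y$ is connected in $M'$. Each vertex
lies in at most $r$ of these sets, and $U_y$ meets $U_{y'}$ whenever $y$ and
$y'$ are adjacent in $M$. Given a tree-decomposition of $M'$, replace every bag
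by the set of those $y$ for which it meets $U_y$. This is a tree-decomposition
of $M$, with bags at most $r$ times larger. So $\tw(M')<t$ would imply
$\tw(M)<rt$, and the claim follows.

\medskip\noindent\emph{Lifting a cut.}
Suppose instead that we get $F_Q\subseteq E(Q)$ with $\tw(Q-F_Q)\le w_{rt}$ and
$c(F_Q)=O(m+k\log(m+2))=O(k\log(k+1))$. For each $e\in F_Q$, Menger's theorem
gives $\lambda(e)$ edges of $G$ that meet all $e$-paths. Let $F$ be the union of
these sets. Then
\[
|F|\le\sum_{e\in F_Q}\frac{c(e)+1}{\varepsilon}
\le\frac{c(F_Q)+m}{\varepsilon}=O(k\log(k+1)).
\]
Let $C$ be a component of $G-F-Y$. It lies in some region. Any two neighbors of
$C$ in $G-F$ are joined by a path through $C$ that avoids $F$, so the
corresponding edge of $Q$ is not in $F_Q$. Thus these neighbors form a clique of
$Q-F_Q$, and they lie in one bag of a tree-decomposition of $Q-F_Q$ of width at
most $w_{rt}$. Attach to this bag a tree-decomposition of $C$ of width at most
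$q$, with the at most $r$ neighbors of $C$ added to all its bags. Doing this for
every $C$ shows that $\tw(G-F)\le w:=\max\{w_{rt},q+r\}$.
\end{proof}

\section{From the relaxed duality to approximation}\label{s:apx}

A \emph{boundaried graph} has some vertices, its \emph{boundary}, marked with
distinct labels. To \emph{glue} two boundaried graphs, take their disjoint union
and identify equally labeled vertices, keeping all edges. Two boundaried graphs
with the same labels have the same \emph{type} if, whenever the same graph is
glued to both, either both results have $H$ as a minor or neither does. Having
$H$ as a minor is definable in monadic second-order logic. Hence, for a fixed
set of labels, there are only finitely many types~\cite{Cou,Meta}. The type of a
gluing depends only on the types of its two operands, and the type obtained by
removing a label depends only on the previous type.

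Partition the edges of a boundaried graph into $k$ classes, possibly empty, and
regard each class as a spanning subgraph. The \emph{profile} of this partition
records, for each type, how many classes have that type. When the number of
labels is bounded, there are only $(k+1)^{O(1)}$ possible profiles. The
following dynamic program is of the kind used by Rao~\cite{Rao} for partition
problems.

\begin{lemma}\label{l:dp}
Given $k$ and a boundaried graph of bounded treewidth with a boundary of bounded
size, its set of profiles can be computed in time polynomial in $k$ and the size
of the graph. In particular, a maximum family of edge-disjoint $H$-models in a
graph of bounded treewidth can be found in polynomial time.
\end{lemma}

\begin{proof}
Add the boundary to all bags of a tree-decomposition. This shows how to build
the graph from single vertices and single edges by polynomially many gluings and
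label removals, using a bounded number of labels. The profiles of a single
vertex or edge, and the effect of removing a label, are immediate. For a gluing,
list all non-negative integer matrices with total sum $k$ whose rows and columns
are indexed by types. An entry specifies how many classes have a given type in
the first operand and a given type in the second. Such a matrix is realizable
exactly when its row sums and its column sums are profiles of the respective
operands, and it determines the profile of the gluing. There are $(k+1)^{O(1)}$
matrices. We store one partition for each profile.

A graph $G$ has $k$ edge-disjoint $H$-models if and only if it has a profile in
which all $k$ classes have $H$ as a minor. It suffices to try all $k\le|E(G)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:apx}]
Run the algorithm of Theorem~\ref{t:main} with the values $1,2,\dots$ until it
first returns an edge set $F$, say for the value $k+1$. Here $k\le|E(G)|$. We
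then hold $k$ edge-disjoint $H$-models, and $|F|\le\alpha(k+1)\log(k+2)$.

If $k=0$, then $\tw(G)\le w+\alpha$, and Lemma~\ref{l:dp} solves the problem
exactly. Otherwise use Lemma~\ref{l:dp} to compute a maximum packing in $G-F$,
and output the larger of the two packings. Let $a$ be its size. At most $|F|$
members of an optimal packing of $G$ use an edge of $F$. Since
$1\le k\le a\le\OPT$,
\[
\OPT\le|F|+\epack_H(G-F)\le\bigl(2\alpha\log(\OPT+2)+1\bigr)\,a .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ker}]
We may assume that $1\le k\le|E(G)|$. Apply Theorem~\ref{t:main}. If it returns
a packing, output a fixed positive instance. Otherwise take a rooted
tree-decomposition of $G-F$ of width at most $w$, and assign each edge of $G-F$
to a node whose bag contains its ends. Mark the root and, for every end of an
edge of $F$, one node whose bag contains it. Close the set of marked nodes.

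Partition the nodes as follows. Each marked node forms a part together with the
unmarked components adjacent only to it. Each unmarked component adjacent to two
marked nodes forms a part by itself. There are $O(|F|+1)$ parts. The vertices in
the bags of a part and the edges assigned to its nodes form a \emph{piece}. Its
boundary consists of its vertices in the one or two associated marked bags. Each
edge of $F$ is also a piece, with both ends as its boundary. Thus $G$ is glued
from $O(k\log(k+1))$ edge-disjoint pieces of bounded treewidth, each with at
most $2w+2$ boundary vertices.

Output $k$, the boundaries, and the set of profiles of each piece, computed by
Lemma~\ref{l:dp}. This has size $k^{O(1)}$. We have $\epack_H(G)\ge k$ if and
only if one can choose a type for every piece and every $i\in\{1,\dots,k\}$ such
that:
\begin{itemize}
\item for each piece, the $k$ chosen types form one of its profiles; and
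\item for each $i$, gluing fixed representatives of the types chosen for $i$
gives a graph with $H$ as a minor.
\end{itemize}
Deciding whether such a choice exists is a problem in {\sf NP}. If the packing
problem is {\sf NP}-hard, then reducing back to it gives a polynomial kernel.
\end{proof}

\section{Concluding remarks}\label{s:concl}

Planarity is the exact condition for the relaxed edge duality of
Theorem~\ref{t:main}, with the same bound $O(k\log k)$ as for vertices. Together
with~\cite{CHJR,FLMS,Wlo}, Theorem~\ref{t:apx} shows that all four packing and
covering parameters studied in~\cite{CRST} admit
$O(\log\OPT)$-approximations for every planar graph $H$.

Theorem~\ref{t:tw} does not mention minors. The proof of Theorem~\ref{t:apx}
needs only that the desired subgraphs exist in all graphs of large treewidth and
that there are finitely many types. It therefore also applies, for instance, to
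edge-disjoint cycles whose length is divisible by a fixed integer, which are
forced by large treewidth~\cite{Tho}.

Our results do not determine which planar graphs have the exact edge
Erd\H{o}s--P\'osa property, or with which gap. By Corollary~\ref{c:gap}, both
questions now concern graphs of one fixed treewidth only, up to an additive
$O(k\log k)$ in the gap. On the algorithmic side, it would be good to know
whether the ratio $O(\sqrt{\log n})$ known for cycles extends to $\epack_H$ for
all planar $H$, and whether any polylogarithmic ratio is possible for non-planar
$H$. Finally, our constants and the degrees of our running times grow quickly
with $H$. Can $w$ and $\alpha$ in Theorem~\ref{t:main} both be taken polynomial
in the size of $H$?

\end{document}
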